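\documentclass[pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{Error-Free Quantum Nondemolition Photon Counting in Minimal Time via Bragg Scattering of a Single Atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a quantum nondemolition scheme in which one atom, scattered in the Bragg regime of any order and driven by a fixed pulse sequence, identifies the photon number of a cavity field without error. If the Bragg oscillation frequencies of different photon numbers differ by at least $D$, an interaction time below $3.6\pi/D$ suffices, however many photon numbers are possible. In first order, with $N+1$ photon numbers and a shift $\chi$ per photon, the standard binary or Fourier method takes the time $(2\pi/\chi)N/(N+1)$. We beat this time for every $N\ge2$, and prove that the shortest time over all adaptive many-atom schemes is $(2\pi/\chi)[1-(2/\pi^2+o(1))\ln N/N]$. The results hold within the two-beam model with ideal control pulses.
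\end{abstract}

\maketitle

\section{Introduction}

A far detuned atom can learn the photon number of a cavity field without absorbing a photon. Such quantum nondemolition (QND) measurements may use the phase of an internal superposition \cite{Brune,Guerlin} or the deflection of the atom by the standing wave \cite{Holland}. Since the field decays while it is probed, one would like the count to be both certain and fast.

Existing schemes follow two approaches. $(i)$ The field is reduced to a Fock state gradually. Khan and Zubairy used first order Bragg deflection for this purpose \cite{Khan}. Khalique and Saif extended the method to every order, and simulated the reduction of a coherent state by eleven atoms \cite{KS}. Such reductions converge exponentially \cite{Bauer} and can be accelerated by feedback \cite{Peau}. One slow atom can also resolve the photon number in the limit of a long interaction \cite{Larson}. In general, these methods leave some error at any finite time.

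$(ii)$ The count is made exact. Haroche, Brune and Raimond read one binary digit with each atom \cite{HBR}. This is Fourier phase estimation \cite{Childs}, which also underlies recent proposals for photon counting \cite{Santos}. For $N+1$ photon numbers and a differential shift $\chi$ per photon, its total interaction time is
\begin{equation}
T_F=\frac{2\pi}{\chi}\,\frac{N}{N+1}. \label{TF}
\end{equation}
We know of no earlier error-free scheme that is faster. The method relies on equally spaced frequencies, which higher Bragg orders do not provide. For general frequencies with smallest spacing $D$, phase estimation with error probability $p_e$ takes a time of order $D^{-1}\ln(1/p_e)$ \cite{Mande}. Pairwise elimination \cite{Childs} is exact, but it uses $N$ atoms and a time that can grow as $D^{-1}\ln N$.

In this paper, we study the infimum $T_*$ of the interaction time over all error-free schemes, allowing any number of atoms, entanglement and feedback. For every Bragg order and every $N\geq1$, we show that
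\begin{equation}
\frac{\pi}{D}\le T_*<\frac{3.6\,\pi}{D}. \label{R1}
\end{equation}
The lower bound is the known limit for two alternatives \cite{Childs,AMP}. For bright fields we find the sharp value $T_*\sim2\pi/D$. In first order, we prove that
\begin{align}
T_*&<T_F\quad\text{for every }N\ge2, \label{R2}\\
T_*&=\frac{2\pi}{\chi}\left[1-\left(\frac{2}{\pi^2}+o(1)\right)\frac{\ln N}{N}\right]\quad\text{as }N\to\infty. \label{R3}
\end{align}
Each upper bound is achieved with one atom, finitely many pulses and no feedback. Equations (\ref{R2}) and (\ref{R3}) hold equally for dispersive Ramsey probes.

Section 2 defines the model and the schemes that we compare. Section 3 describes how the atomic states belonging to different photon numbers can be separated, and how fast. In Sec.~4, we derive Eqs.~(\ref{R1})--(\ref{R3}) and evaluate them for experimental parameters.

\section{The Model}

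An atom of mass $M$ enters a quantized standing wave of wave number $k$, with momentum $l\hbar k$ along the cavity axis. Here $l$ is the Bragg order. We write $w_{rec}=\hbar k^2/2M$ and $\chi=|g|^2/2\Delta$, where $g$ is the coupling constant and $\Delta>0$ is the detuning. The photon number lies in a known range $n_0\le n\le n_0+N$, throughout which $\chi n\ll w_{rec}$.

Under this condition only the momenta $\pm l\hbar k$ are populated. For $n$ photons they evolve under \cite{KS}
\begin{equation}
H_n/\hbar=A_n+\lambda_n\sigma,\qquad
2\lambda_n=B_n=\frac{(\chi n)^l}{(8w_{rec})^{l-1}[(l-1)!]^2}. \label{model}
\end{equation}
The operator $\sigma$ exchanges the two beams, up to a sign, and has eigenstates $|\pm\rangle$ with eigenvalues $\pm1$. The common shift $A_n$ affects no counting probability, and we drop it. We put $D=\min_n(B_{n+1}-B_n)$. A Ramsey probe obeys Eq.~(\ref{model}) with $l=1$. We take this two-beam model as our starting point and neglect losses.

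The atom also carries a register on which the cavity does not act. It may consist of momentum states perpendicular to the cavity axis, or of ground sublevels with equal light shifts. Classical pulses rotate pairs of atomic states, and products of these rotations give any unitary transformation \cite{Reck}. We treat the pulses as ideal and instantaneous. A \emph{single-atom sequence} is a finite succession of pulses and interaction intervals, followed by one detection.

A \emph{general scheme} sends any number of atoms through the cavity, one at a time. It may apply arbitrary operations to the atoms and to auxiliary systems, and may choose these operations and the interaction times according to earlier outcomes. It acts on the field only through Eq.~(\ref{model}). Its duration $T$ is the total time that atoms spend in the cavity, maximized over outcomes. When all measurements are postponed to the end, the state of the apparatus obeys
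\begin{equation}
i\dot\psi_n=[\lambda_nV(t)+K(t)]\psi_n,\qquad \|V(t)\|\le1,\qquad 0\le t\le T. \label{general}
\end{equation}
The Hermitian operators $V$ and $K$ and the initial state do not depend on $n$, and $K$ may contain pulses.

\section{Controlled Atomic Scattering from the Cavity Field}

We follow the overlap matrix $G_{nm}=\langle\psi_n|\psi_m\rangle$, as is done in quantum query complexity \cite{BSS,BY}, and write $\omega_{nm}=\lambda_n-\lambda_m$. Initially all entries of $G$ equal one. An error-free count is possible exactly when $G=I$ at the end.

\emph{One interval.} Let $X$ be a Hermitian matrix for which $G^\pm=(G\pm X)/2$ are positive semidefinite. With $e_n$ the standard basis vectors, the states
\[
|+\rangle\otimes\sqrt{G^+}\,e_n+|-\rangle\otimes\sqrt{G^-}\,e_n
\]
have overlap matrix $G$. Hence one unitary transformation, independent of $n$, takes the $\psi_n$ to these states. An interaction of duration $h$ then gives
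\begin{equation}
G'_{nm}=G_{nm}\cos(\omega_{nm}h)+iX_{nm}\sin(\omega_{nm}h). \label{step}
\end{equation}
Conversely, an interval with a register of any size has this form, where $G^\pm$ are the overlap matrices of the components with $\sigma=\pm1$. A register of $N+1$ levels is therefore enough for every single-atom sequence.

\emph{Removal of a residual error.} Suppose that a sequence has reached $G=I+E$. Define $Y_{nm}=E_{nm}/\omega_{nm}$ and $Y_{nn}=0$, and assume the operator norm bounds $\|E\|\le\epsilon<1$ and $\|Y\|\le y$. We move $G$ to $I$ along a straight line, an idea related to the state conversion of Ref.~\cite{BY}.

Choose $y'>y$ and put $G(t)=I+s(t)E$, where $s(0)=1$ and $\dot s=-(1-\epsilon s)/y'$. Then $s$ vanishes at the time $(y'/\epsilon)\ln[1/(1-\epsilon)]$. Divide this time into equal intervals $h$. For each interval, solve Eq.~(\ref{step}) for $X$, taking $G=G(t)$, $G'=G(t+h)$ and $X_{nn}=0$. The solution is Hermitian and tends to $-i\dot sY$, uniformly in $t$, as $h\to0$. We have
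\[
\|\dot sY\|\le\frac{y}{y'}(1-\epsilon s),\qquad G(t)\ge(1-\epsilon s)I.
\]
For a sufficiently small finite $h$, it follows that $G\pm X\ge0$ at every step. Thus $G=I$ is reached exactly, in any additional time greater than
\begin{equation}
t_1=\frac{y}{\epsilon}\ln\frac1{1-\epsilon}. \label{steer}
\end{equation}

\emph{Sequences from band-limited functions.} In first order we measure time in units of $2/\chi$ and absorb the known rotation due to $n_0$ in the pulses. Then $\lambda_n=n$, with $n=0,\dots,N$. By the spectrum of a function we mean the support of its Fourier transform, so that $e^{i\theta x}$ has spectrum $\{\theta\}$.

Suppose that a continuous vector function $\psi(x)$, with finitely many components, has spectrum in $[-\tau,\tau]$ and satisfies
\begin{equation}
\|\psi(x)\|\le1\ \ (x\in\mathbb R),\qquad
|\langle\psi(n)|\psi(m)\rangle-\delta_{nm}|\le\beta<\frac1{4N}\ \ (0\le n,m\le N). \label{band}
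\end{equation}
To turn it into a pulse sequence, we write $\sinc u=\sin(\pi u)/\pi u$ and form the Levitan periodization
\[
\Psi(x)=\sum_{j\in\mathbb Z}\psi(x+jQ)\,\sinc^2(x/Q+j).
\]
The weights sum to one. Hence $\|\Psi(x)\|\le1$, and $\Psi(n)\to\psi(n)$ as $Q\to\infty$. The function $\psi(x)\sinc^2(x/Q)$ is integrable and has no frequency above $\tau+2\pi/Q$ in modulus, so $\Psi$ is a trigonometric polynomial with the same bound. By the Fej\'er--Riesz theorem, $1-\|\Psi\|^2=|q|^2$ for a trigonometric polynomial $q$ in the same frequency range. Appending $q$ as one more component, we obtain a unit vector
\[
\Psi(x)=\sum_{j=0}^L\mathbf a_j\,e^{i(2j-L)hx},\qquad h=\pi/Q,\qquad Lh\le\tau+2\pi/Q.
\]

We factor this polynomial as in the theory of lossless filter banks \cite{Vaid}. Since its norm is constant, $\langle\mathbf a_0|\mathbf a_L\rangle=0$. Let $\sigma'$ equal $+1$ on the span of $\mathbf a_0$ and $-1$ on the orthogonal complement. Then $e^{ihx\sigma'}\Psi(x)$ has the same form, with $L-1$ in place of $L$. By induction, $\Psi(x)$ is a product of $L$ factors of the type $e^{-ihx\sigma'}$ acting on a constant vector. Each factor changes the overlaps according to Eq.~(\ref{step}). One atom therefore produces the overlap matrix of the $\Psi(n)$ in the time $Lh$.

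As $Q\to\infty$ we have $|q(n)|^2\le\beta+o(1)$, so the off-diagonal overlaps are at most $2\beta+o(1)$ in modulus. Bounding norms by row sums, we may use $\epsilon=1/2$ and $y=4\beta(1+\ln N)+o(1)$ in Eq.~(\ref{steer}). Thus Eq.~(\ref{band}) yields an error-free single-atom sequence within any time greater than
\begin{equation}
\tau+6\beta(1+\ln N). \label{synth}
\end{equation}

\emph{A limit for all schemes.} The following is an argument of the adversary type \cite{BY}. Equation (\ref{general}) gives $\dot G_{nm}=i\omega_{nm}\langle\psi_n|V|\psi_m\rangle$. Since $1\pm V\ge0$, the matrices
\[
S^\pm_{nm}=\int_0^Te^{\pm i\omega_{nm}t}\langle\psi_n|(1\pm V)|\psi_m\rangle\,dt
\]
are positive semidefinite. For $n\ne m$, the integrand is the derivative of $e^{\pm i\omega_{nm}t}G_{nm}/(\pm i\omega_{nm})$. Define the Hilbert matrix by $\mathcal H_{nm}=i/\omega_{nm}$ and $\mathcal H_{nn}=0$. With a bar for complex conjugation, we find
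\begin{equation}
\tfrac12\bigl(S^++\overline{S^-}\bigr)_{nm}
=T\delta_{nm}+\mathcal H_{nm}\left[1-e^{i\omega_{nm}T}\,\mathrm{Re}\,G_{nm}(T)\right]. \label{psd}
\end{equation}
If $G(T)=I$, this shows that $TI+\mathcal H\ge0$. The eigenvalues of the imaginary Hermitian matrix $\mathcal H$ are symmetric about zero. Hence
\begin{equation}
T_*\ge\|\mathcal H\|. \label{lower}
\end{equation}

This bound is stable under small errors. Suppose that each $n$ is misread with probability at most $p_e$. Write $\psi_n=\psi_n'+\psi_n''$, where $\psi_n'$ is the part that gives the correct outcome. For $n\ne m$ we have $G_{nm}=\langle\psi_n'|\psi_m''\rangle+\langle\psi_n''|\psi_m\rangle$. Entrywise multiplication by either term multiplies an operator norm by at most $\sqrt{p_e}$. Equation (\ref{psd}) then gives $T\ge(1-2\sqrt{p_e})\|\mathcal H\|$.

\section{QND Measurement in Minimal Time}

\emph{Arbitrary order.} Put $d=D/2$, so that $|\omega_{nm}|\ge d|n-m|$. Prepare the atom in $\sum_j\sqrt{p_j}\,|+\rangle|j\rangle$ and let it interact for a time $t_0$. On register level $j$, exchange $|+\rangle$ and $|-\rangle$ at the time $(t_0+\theta_j)/2$, where $|\theta_j|\le t_0$. The result is $G_{nm}=\sum_jp_je^{i\omega_{nm}\theta_j}$. By Carath\'eodory's theorem, such finite sums reproduce the average over any probability distribution of $\theta$ on $[-t_0,t_0]$. The uniform distribution gives
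\[
E_{nm}=\frac{e^{i\omega_{nm}t_0}-e^{-i\omega_{nm}t_0}}{2i\omega_{nm}t_0},\qquad n\ne m.
\]

The inequality of Montgomery and Vaughan \cite{MV} states that $\|\mathcal H\|\le\pi/d$ whenever the real numbers $\lambda_n$ are separated by at least $d$. Each of the two terms in $E$ is unitarily equivalent to $\pm\mathcal H/2t_0$. For $Y$ we use row sums. This gives
\[
\|E\|\le\frac{\pi}{dt_0},\qquad
\|Y\|\le\frac{2}{d^2t_0}\sum_{j\ge1}\frac1{j^2}=\frac{\pi^2}{3d^2t_0}.
\]
We choose $t_0=5\pi/4d$ and apply Eq.~(\ref{steer}) with $\epsilon=4/5$ and $y=4\pi/15d$. We obtain
\begin{equation}
T_*\le\left(\frac54+\frac{\ln5}{3}\right)\frac{2\pi}{D}<\frac{3.6\,\pi}{D}.
\end{equation}
On the other hand, the angle between $\psi_n$ and $\psi_m$ grows at a rate of at most $|\omega_{nm}|$ and must reach $\pi/2$ \cite{Childs,AMP}. This completes Eq.~(\ref{R1}). Only the spacing of the $B_n$ was used, so known corrections to the power law in Eq.~(\ref{model}) are allowed.

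We do not claim that the constant $3.6$ is the best one. We can, however, find the sharp constant for bright fields, by which we mean $N\to\infty$ and $N/n_0\to0$ at fixed $l$. In this limit all neighboring gaps are $d[1+o(1)]$. Fix $\gamma>0$, and let $\theta d$ be the sum of independent uniform variables on $[-\pi,\pi]$ and $[-\gamma,\gamma]$. Then
\[
E_{nm}=\sinc(\omega_{nm}/d)\,\sinc(\gamma\omega_{nm}/\pi d),\qquad
|E_{nm}|\le\frac1{\pi\gamma(n-m)^2}.
\]
For each fixed $n-m\neq0$, these entries tend to zero uniformly in $n$. By dominated convergence the row sums tend to zero, and Eq.~(\ref{steer}) gives $dT_*\le\pi+\gamma+o(1)$. Conversely, a principal block of $d\,\mathcal H$ with a fixed number of consecutive indices tends to the matrix $i/(n-m)$. The norm of that matrix tends to $\pi$ with its size, by Eq.~(\ref{test}) below. Using Eq.~(\ref{lower}) and letting $\gamma\to0$, we conclude that
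\begin{equation}
T_*=[1+o(1)]\,2\pi/D.
\end{equation}

\emph{First order, every $N\ge2$.} We return to the units in which $\lambda_n=n$, and write $\tau_N=\chi T_*/2$. The Fourier method corresponds to $K=0$ and a diagonal $V$ with entries $v_a=2a/N-1$, $a=0,\dots,N$. Its initial state is the uniform superposition $\phi$, and the states $e^{-inV\tau}\phi$ are orthonormal at $\tau_F=\pi N/(N+1)$.

Now add a weak drive $K(t)$ with zero diagonal. To first order, the $n$th final state changes by
\[
-ie^{-inV\tau_F}K_n\phi,\qquad
(K_n)_{ab}=\int_0^{\tau_F}K_{ab}(t)\,e^{in(v_a-v_b)t}\,dt.
\]
For $a\ne b$, the $N+1$ exponentials are linearly independent. We can therefore prescribe the $K_n$ independently, as arbitrary Hermitian matrices with zero diagonal. The possible vectors $K_n\phi$ form the real span of all $e_a+e_b$ and $i(e_a-e_b)$ with $a\ne b$. For $N\ge2$, this span consists of all vectors whose overlap with $\phi$ is real. Thus each final state can be moved independently in every direction tangent to the unit sphere.

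Restrict $K$ to a finite-dimensional family of smooth drives for which this remains true. By the implicit function theorem, for every $\tau$ slightly below $\tau_F$ some drive gives exactly the same orthonormal final states. Let $\psi(x)$ be the state at time $\tau$ under $xV+K(t)$. It is an entire function of $x$, has unit norm for real $x$, and is bounded by $e^{\tau|\mathrm{Im}\,x|}$. By the Paley--Wiener theorem its spectrum lies in $[-\tau,\tau]$. Equation (\ref{synth}) with $\beta=0$ now proves Eq.~(\ref{R2}).

For $N=2$ there is an explicit example. With $\Omega=\sqrt{(x-1)^2+\alpha^2}$, the unit vector
\[
\psi(x)=\left(\cos\Omega\tau,\ \frac{x-1}{\Omega}\sin\Omega\tau,\ \frac{\alpha}{\Omega}\sin\Omega\tau\right)
\]
is entire and of exponential type $\tau$. Substitution shows that its values at $x=0,1,2$ are orthogonal if
\[
\cos\alpha\tau=\alpha,\qquad \cos\bigl(\tau\sqrt{1+\alpha^2}\bigr)=-\sqrt{(1-\alpha^2)/2},
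\]
with both angles in $(0,\pi)$. These equations are solved by $\alpha\approx0.520$ and $\tau\approx1.969$, whereas $\tau_F\approx2.094$.

\emph{First order, a faster scheme for large $N$.} The functions $\sinc(x-j)$ separate the integers perfectly, but they need the whole band $[-\pi,\pi]$. We imitate the edges of this band by lower frequencies, on the range of possible photon numbers only. This is a superoscillation \cite{AAPV,Berry}. Its large values occur outside that range, where we can accommodate them.

Fix $0<c<2/\pi$ and $\rho>1$ with $\rho^4c<2/\pi$. Implied constants below may depend on $c$ and $\rho$. Put
\[
\eta=\frac{c\ln N}{N},\qquad R=\frac{\rho^3N}{2},\qquad \kappa=\eta R,\qquad u=\frac{x-N/2}{R},
\]
and
\[
\zeta(u)=\frac12\ln\frac{1+u}{1-u},\qquad Z(u)=e^{i\kappa[u-\rho\zeta(u)]}.
\]
In the upper half plane $0<\mathrm{Im}\,\zeta<\pi/2$. Hence $e^{-i\kappa u}Z$ is analytic there and bounded by $e^{\pi\rho\kappa/2}=N^b$, where $b=\pi\rho^4c/4<1/2$. On the real axis we use its boundary values, and $|Z|=1$ on $(-1,1)$.

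Let $\Theta$ be a fixed smooth function, compactly supported in $(-1,1)$ and equal to one for $|u|\le1/\rho$. Put $\Lambda=\Theta/Z$. Its Fourier transform at a frequency $-s\le0$ is
\[
\int\Theta(u)\,e^{i[\kappa(\rho\zeta-u)+su]}\,du.
\]
Since $\zeta'=1/(1-u^2)\ge1$, the derivative of the phase is at least $(\rho-1)\kappa+s$. Its higher derivatives are $O(\kappa)$ on the support of $\Theta$. Three integrations by parts bound the integral by $O((\kappa+s)^{-3})$. The positive frequency part $\Lambda_+$ therefore differs from $\Lambda$ by $O(\kappa^{-2})$, uniformly on the real axis. It is also bounded and analytic in the upper half plane.

It follows that $Z\Lambda_+$, as a function of $x$, has spectrum in $[\eta,\infty)$. It is $O(N^b)$ everywhere and equals $1+O(\kappa^{-2})$ for $|x-N/2|\le\rho^2N/2$. We convolve it in $x$ with a fixed Schwartz function of unit integral and spectrum in $[-1,1]$. The result $W$ has spectrum in $[\eta,1]$. By the rapid decay of the kernel,
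\begin{equation}
W(x)=O(N^b)\ \ \text{for all }x,\qquad
W(x)=1+O(\ln^{-2}N)\ \ \text{for }|x-N/2|\le\rho N/2. \label{W}
\end{equation}

Let $W_\theta$ equal $W$ for $\theta<-\pi+\eta$, $\overline W$ for $\theta>\pi-\eta$, and one otherwise. We define $\psi(x)$ by its components
\begin{equation}
\psi^{(j)}(x)=\int_{-\pi}^{\pi}W_\theta(x)\,e^{i\theta(x-j)}\,\frac{d\theta}{2\pi}
=\sinc(x-j)+O\bigl(\eta|W(x)-1|\bigr),\qquad j=0,\dots,N. \label{psi}
\end{equation}
The factors $W$ and $\overline W$ move the two band edges inward. The spectrum of $\psi$ thus lies in $[-\pi+\eta,\pi-\eta]$.

To check Eq.~(\ref{band}), put $\beta_0=1/(N\ln N)$. For $|x-N/2|\le\rho N/2$, Bessel's inequality gives
\[
\|\psi(x)\|^2\le1+\frac{\eta}{\pi}\bigl(|W(x)|^2-1\bigr)=1+O(\beta_0).
\]
For all other $x$, each sinc in Eq.~(\ref{psi}) is $O(1/N)$, and so
\[
\|\psi(x)\|^2=O\bigl(N^{-1}+\eta^2N^{1+2b}\bigr)\to0.
\]
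This is where $b<1/2$, and hence $c<2/\pi$, is needed. At the photon numbers, $\psi^{(j)}(n)=\delta_{jn}+O(\beta_0)$. The overlaps are therefore $\delta_{nm}+O(\beta_0+N\beta_0^2)=\delta_{nm}+O(\beta_0)$.

After division by a constant $1+O(\beta_0)$, the function $\psi$ satisfies Eq.~(\ref{band}) for large $N$, with $\beta=O(\beta_0)$. Equation (\ref{synth}) gives
\begin{equation}
\tau_N\le\pi-\frac{c\ln N}{N}+O(1/N)\qquad\text{for every }0<c<2/\pi. \label{upper}
\end{equation}

\emph{First order, the matching lower bound.} We estimate $\|\mathcal H\|$ with a trial vector $(c_n)$. Let $C(\theta)=\sum_nc_ne^{-in\theta}$. Since $\mathcal H_{nm}=\int_0^{2\pi}(\pi-\theta)e^{i(n-m)\theta}d\theta/2\pi$, we have
\begin{equation}
\pi-\|\mathcal H\|\le
\frac{\int_{-\pi}^{\pi}\theta|C|^2d\theta+2\pi\int_{-\pi}^0|C|^2d\theta}{\int_{-\pi}^{\pi}|C|^2d\theta}. \label{ray}
\end{equation}
Fix an integer $r\ge4$, on which implied constants may depend. We choose $c_n=f(2n/N-1)$, where
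\[
f(u)=(1-u^2)^r\,e^{2i\nu\zeta(u)},\qquad \nu=\frac{\ln N}{2\pi-6/r},\qquad
F(s)=\int_{-1}^1f(u)e^{-isu}du.
\]
Four integrations by parts give $F(s)=O(\nu^4/s^4)$. Poisson summation then gives $(2/N)|C(\theta)|=|F(N\theta/2)|+O(\nu^4/N^4)$ for $|\theta|\le\pi$. Up to $o(1/N)$, the right side of Eq.~(\ref{ray}) is thus
\begin{equation}
\frac{(2/N)\int s|F|^2ds+2\pi\int_{-\infty}^0|F|^2ds}{\int|F|^2ds}. \label{ray2}
\end{equation}
By Parseval's identity, the denominator does not depend on $N$, and
\[
\frac{\int s|F|^2ds}{\int|F|^2ds}
=2\nu\,\frac{\int_{-1}^1(1-u^2)^{2r-1}du}{\int_{-1}^1(1-u^2)^{2r}du}
=2\nu\left(1+\frac1{4r}\right).
\]

For $s\le0$, we deform the path in $F(s)$. The new path runs from $-1$ to $-r$ along the upper side of the real axis, follows the upper semicircle $|u|=r$, and returns from $r$ to $1$. On it $|e^{-isu}|\le1$ and $2\,\mathrm{Im}\,\zeta\ge\pi-2\arctan(1/r)\ge\pi-2/r$. Applying this to $f$ and to $f'$, we get $(1+|s|)|F(s)|=O(\nu e^{-\nu(\pi-2/r)})$. Hence
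\[
\int_{-\infty}^0|F|^2ds=O\bigl(\nu^2e^{-\nu(2\pi-4/r)}\bigr)=o(1/N).
\]
Equation (\ref{ray2}) now yields
\begin{equation}
\pi-\|\mathcal H\|\le\frac{4+1/r}{2\pi-6/r}\,\frac{\ln N}{N}+o(1/N). \label{test}
\end{equation}

Since $r$ may be arbitrarily large, Eqs.~(\ref{lower}), (\ref{upper}) and (\ref{test}) show that both $\tau_N$ and $\|\mathcal H\|$ equal
\begin{equation}
\pi-\left(\frac2\pi+o(1)\right)\frac{\ln N}{N}.
\end{equation}
This proves Eq.~(\ref{R3}). It also gives the precise rate at which the norm of the finite Hilbert matrix $i/(n-m)$ approaches $\pi$. For that rate, the earlier bounds known to us are of order $1/N$ from below and $\ln N/N$ from above, see Ref.~\cite{PL}.

The relative saving in time is small. It is $6\%$ in our example with $N=2$, and it tends to zero for large $N$. The gain in counting range, however, is unbounded. In a time $(2\pi/\chi)(1-\xi)$ with $\xi\to0$, the Fourier method resolves about $1/\xi$ photon numbers. The optimal scheme resolves about $(2/\pi^2)\xi^{-1}\ln(1/\xi)$.

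\emph{Reconstruction and parameters.} Once $G=I$, a last pulse sends each $\psi_n$ to its own register level. Detection of the atom gives $n$ with probability $P(n)$, the photon distribution of the field, and leaves the cavity in $|n\rangle$. The histogram over repeated preparations thus estimates $P(n)$ directly, with one atom for each sample. If the field has a tail outside the chosen range, as a coherent state does, the error probability is at most the weight of that tail.

For the rubidium parameters of Ref.~\cite{KS}, $w_{rec}=2\pi\times3.8$ kHz and $\chi=0.02w_{rec}$. First order counting then takes less than $2\pi/\chi\approx13.2$ ms for any range within the Bragg regime. For three photon numbers our example takes $8.25$ ms, against $8.77$ ms for the Fourier method. In second order, a range that includes the vacuum has $D=\chi^2/8w_{rec}$, and Eq.~(\ref{R1}) shows that no error-free scheme takes less than $2.6$ s. First order is therefore much to be preferred.

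Even the first order times exceed the photon lifetime of ordinary optical cavities, so a dispersive microwave experiment is the more natural place for a test. We have not optimized the number of control pulses, and their duration would add to the times given here.

\end{document}
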